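\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ve}{\varepsilon}

\title[Exact Sobolev regularity of $\log|f|$]{The exact Sobolev regularity of the logarithmic modulus of a real analytic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\not\equiv0$ be a real analytic germ vanishing at the origin of $\R^n$. We show that $\log|f|$ lies in $W^{s,p}$ near the origin exactly when $sp<\sigma(f)$, where the rational number $\sigma(f)$ measures how closely the complex zeros of $f$ approach $\R^n$. It exceeds $1$ exactly when the real zero set has codimension at least $2$. In that case we prove sharp lower bounds for $\sigma(f)$ in terms of the {\L}ojasiewicz exponent, the multiplicity and the degree. In particular, the optimal exponent for real polynomials of a given even degree does not depend on $n$, and for polynomial maps of degree $d$ it equals $1+d^{-2}$.
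\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}
Throughout, $f\not\equiv 0$ is the germ of a real analytic function at $\0\in\R^n$, $n\ge2$, with $f(\0)=0$. We write $Z_f$ for its real zero set and $k=\codim_\0 Z_f$. Shi and Zhang \cite{SZ} proved that $\log|f|\in W^{1,1}$ near $\0$ when $k\geq2$. We determine all the spaces $W^{s,p}$ that contain $\log|f|$, with no hypothesis on $k$. The answer depends on the zero set $Z_f^\C\subset\C^n$ of the holomorphic extension of $f$. For $x\in\R^n$ and a ball $B\subset\R^n$, put
\[
 \delta(x)=\dist(x,Z_f^\C),\qquad V_B(t)=\bigl|\{x\in B:\delta(x)\le t\}\bigr| .
\]

\begin{thm}\label{T:main}
There are a rational number $\sigma=\sigma(f)\in[1,k]$ and an integer $0\le\mu\le n-1$ such that the following holds for every sufficiently small ball $B$ centered at $\0$. As $t\to0$,
\begin{equation}\label{E:main}
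 \bigl|\{x\in B: |\nabla f(x)|\ge |f(x)|/t\}\bigr|\approx V_B(t)\approx t^{\sigma}|\log t|^{\mu}.
\end{equation}
For all $s>0$ and $1\le p<\infty$,
\[
 \log|f|\in W^{s,p}(B)\quad\Longleftrightarrow\quad sp<\sigma .
\]
Moreover, $\sigma>1$ if and only if $k\ge2$.
\end{thm}

Thus every germ covered by \cite{SZ} gains both integrability and differentiability over $W^{1,1}$. For the example $f=x^2y^2+z^2$ of \cite{SZ}, Lemma \ref{L:delta}(d) gives $\delta\approx|xy|+|z|$. Hence $\sigma=2$, $\mu=1$, and the exact range is $sp<2$.

The examples in \cite{SZ} show that $\sigma$ can be arbitrarily close to $1$. The next three theorems say how close it can be, given standard data about $f$. We write $L^{p,\infty}$ for weak $L^p$.

\begin{thm}\label{T:loj}
Suppose that $k\ge2$ and $|f(x)|\gtrsim\dist(x,Z_f)^L$ near $\0$. Then
\[
 \sigma(f)\ge p:=1+\frac{2(k-1)}{L},\qquad\text{and}\qquad \nabla\log|f|\in L^{p,\infty}\ \text{near }\0 .
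\]
Equality occurs for every $2\le k\le n$ and every even $L\geq 2$.
\end{thm}

For polynomials, $L$ can grow exponentially with $n$. Nevertheless the worst singularity of a given even degree already occurs in the plane. Let $b_d$ be the largest integer $b$ with the following property: some real polynomial of degree at most $2d$ on $\R^2$ has an isolated real zero at which, in suitable real analytic coordinates, it is divisible by $y^2+x^{2b}$.

\begin{thm}\label{T:deg}
Let $f$ be a real polynomial on $\R^n$ of degree at most $2d$, with $k\ge2$. Then
\[
 \sigma(f)\ge p:=1+\frac1{b_d},\qquad\text{and}\qquad \nabla\log|f|\in L^{p,\infty}\ \text{near }\0 .
\]
Equality occurs for every $n\ge2$ and $d\ge1$. One has $d^2\le b_d\le \frac32d(d-1)+1$, and the upper bound is attained for $d\le3$.
\end{thm}

So in every dimension the optimal exponents for degrees $2$, $4$ and $6$ are $2$, $5/4$ and $11/10$. The upper bound for $b_d$ comes from Gusein-Zade and Nekhoroshev \cite{GN}, and the extremal sextic from \cite{ACC,Or}. We do not determine the planar constant $b_d$ for $d\ge4$.

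For complex-valued or vector-valued functions the answer is explicit. Let $F=(f_1,\dots,f_l)$ be a real analytic germ with $F(\0)=0$, and put $\sigma(F)=\sigma(|F|^2)$. Let $e_q(F)$ be the least colength in $\C\{z_1,\dots,z_n\}$ of an ideal generated by $q$ real linear combinations of the $f_j$ and $n-q$ real linear forms. It is finite when the common complex zeros of the $f_j$ have codimension at least $q$ at $\0$.

\begin{thm}\label{T:map}
\textup{(a)} If the common complex zeros of the $f_j$ have codimension at least $q\ge2$ at $\0$, then
\[
 \sigma(F)\ge1+(q-1)\,e_q(F)^{-1/(q-1)} .
\]
If in addition the $f_j$ are polynomials of degree at most $d$, then $\sigma(F)\ge 1+(q-1)d^{-q/(q-1)}$. Both bounds are attained whenever $e_q$, respectively $d$, is the $(q-1)$-th power of an integer.

\textup{(b)} If the $f_j$ are polynomials of degree at most $d$ whose common real zeros have codimension at least $2$ at $\0$, then $\sigma(F)\ge1+d^{-2}$. Equality occurs for every $n\ge2$ and $d\ge1$.
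\end{thm}

We mention the closest earlier work. Shi and Zhang also showed that $|\nabla f/f|^k$ is never integrable near $\0$. Pan and Zhang \cite{PZ} used resolution of singularities to prove that $1/\log|f|\in W^{1,1}_\loc$ for every $k$. For holomorphic $f$ on $\C^n$, sharp first and second order results for functions of $\log|f|$ are in \cite{PSWW,CSW}. Bickel, Pascoe and Sola \cite{BPS1,BPS2} found that the integrability of the derivatives of a rational inner function is governed by the way its zero set approaches the torus. Formula \eqref{E:main} is an analogue of that principle. The mere existence of a rational critical exponent for $\int|\nabla f/f|^p$ is a routine consequence of resolution of singularities, as in \cite{At}. The contributions here are the full range of $(s,p)$ and the sharp lower bounds.

Theorem \ref{T:map}(a) is modeled on the inequalities between multiplicities and log canonical thresholds in \cite{dFEM1,dFM}. Our proof uses the determinant method of Bombieri and Pila \cite{BP}.

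\subsection{An application to local invariants}
Let $m$ be the order of vanishing of $f$ at $\0$. Let $\alpha_0$ be the supremum of the $\alpha$ for which $|f|^{-\alpha}$ is integrable near $\0$, and let $\beta_0$ be the infimum of the $\beta$ for which $|\nabla f|\gtrsim|f|^\beta$ near $\0$. The inequality $\alpha_0+\beta_0\ge1$ of \cite{SZ} improves as follows.

\begin{cor}\label{C:inv}
If $k\ge2$, then $\sigma/m\le\alpha_0\le\sigma/2$, and
\[
 \alpha_0+\beta_0\ge1+\frac{\sigma-1}{m}>1 .
\]
\end{cor}

The first inequality in the display is an equality for $f=|x|^m$ with $m$ even.

The constants implicit in $\lesssim$ and $\approx$ may depend on the function, the ball $B$ and the exponents. They do not depend on the point or on the small parameters. For nonintegral $s$, $W^{s,p}$ is the Sobolev--Slobodeckij space. We write $|E|$ for Lebesgue measure and put $u=\log|f|$.

\section{Preliminaries}

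\subsection{The distance to the complex zeros}
Call a unit vector $\theta\in\R^n$ \emph{regular} for $f$ if $\partial_\theta^mf(\0)\ne0$. In orthonormal coordinates $(x',x_n)$ whose last axis is $\theta$, the Weierstrass preparation theorem gives
\begin{equation}\label{E:W}
 f(x)=U(x)\prod_{j=1}^m\bigl(x_n-\xi_j(x')\bigr),\qquad U(\0)\ne0,
\end{equation}
on a complex neighborhood of $\0$. The product is a polynomial in $x_n$ with real analytic coefficients, and $\xi_j(x')\to0$ as $x'\to0$. Put $\delta_\theta(x)=\min_j|x_n-\xi_j(x')|$.

Fix a finite set $\Theta$ of regular directions such that, for each $j\le m$, the operators $\partial_\theta^j$ with $\theta\in\Theta$ span all $\partial^\alpha$ with $|\alpha|=j$. Such a set exists inside any nonempty open subset of the sphere, because a form vanishing on that subset is zero. For $x\notin Z_f$ put
\[
 \rho(x)=\min_{1\le|\alpha|\le m}\bigl|f(x)/\partial^\alpha f(x)\bigr|^{1/|\alpha|}.
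\]
For polynomials, the comparison of $\delta$ with such a quantity is classical \cite[Lemma 11.1.4]{Ho}.

\begin{lemma}\label{L:delta}
The following hold in a neighborhood of $\0$.
\begin{enumerate}
\item[(a)] Off $Z_f$ we have $\delta\approx\rho\approx\min_{\theta\in\Theta}\delta_\theta$.
\item[(b)] There is $c_0\in(0,1)$ such that $|f(z)/f(x)-1|\le\frac12$ whenever $x\notin Z_f$, $z\in\C^n$ and $|z-x|\le c_0\delta(x)$. Hence $|\partial^\alpha u|\le C_\alpha\delta^{-|\alpha|}$ for $|\alpha|\ge1$.
\item[(c)] For every ball $B'$ of radius $\ell$ we have $V_{B'}(t)\le Ct\ell^{n-1}$, with $C$ independent of $B'$.
\item[(d)] We have $\delta^m\lesssim|f|$. If $k\ge2$, then also $|f|\lesssim\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating \eqref{E:W} gives $|\partial_\theta^jf|\lesssim|f|\delta_\theta^{-j}$ for $j\le m$. By the choice of $\Theta$, it follows that $\rho\gtrsim\min_\Theta\delta_\theta\ge\delta$. Some derivative of order $m$ is nonzero at $\0$, so $\rho^m\lesssim|f|$. If $c\le1$ and $|z-x|\le c\rho(x)$, Taylor's formula now gives
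\[
 |f(z)-f(x)|\lesssim c|f(x)|+(c\rho(x))^{m+1}\lesssim c|f(x)| .
\]
For small $c$ the left side is at most $|f(x)|/2$, and so $\delta\ge c\rho$. This proves (a), the first part of (b) and the first part of (d). Cauchy's estimates for $\log(f(z)/f(x))$ complete (b).

A line parallel to $\theta$ meets $\{\delta_\theta\le t\}$ in a set of length at most $2mt$. Thus (c) follows from (a).

If $k\ge2$, the projection of $Z_f$ along $\theta$ has measure zero. So for almost every $x'$ the roots $\xi_j(x')$ are nonreal and come in conjugate pairs. Two factors of \eqref{E:W} then have modulus $\delta_\theta(x)$, and $|f|\lesssim\delta_\theta^2$. By (a), $|f|\lesssim\delta^2$ almost everywhere, and by continuity everywhere.
\end{proof}

We also need a local form of the familiar fact that $\log|P|$ has bounded mean oscillation for a polynomial $P$.

\begin{lemma}\label{L:bmo}
Let $1\le p<\infty$. For every ball $B'$ in a fixed neighborhood of $\0$, there is $a\in\R$ with $\int_{B'}|u-a|^p\le C_p|B'|$.
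\end{lemma}

\begin{proof}
For every interval $I$ and every $\xi\in\C$,
\[
 \int_I\int_I\bigl|\log|x-\xi|-\log|y-\xi|\bigr|^p\,dx\,dy\le C_p|I|^2 .
\]
Indeed, by scaling we may take $I=[-1,1]$. The integrand is bounded if $|\xi|\ge2$, and $\log|x-\xi|$ is bounded in $L^p(I)$ if $|\xi|\le2$. Choose orthonormal coordinates whose axes are all regular. By \eqref{E:W}, $u$ satisfies the same estimate on each segment parallel to an axis. Changing one coordinate at a time, we get $\int_Q\int_Q|u(x)-u(y)|^p\le C_p|Q|^2$ for the cube $Q$ circumscribed about $B'$. Take $a=u(y)$ for a suitable $y\in Q$.
\end{proof}

\subsection{Sobolev spaces and differences}
Let $\Delta_hv(x)=v(x+h)-v(x)$. For a ball $B$ and an integer $r\geq1$, put
\[
 \omega_r(v,t)_p=\sup_{|h|\le t}\|\Delta_h^rv\|_{L^p(B\cap(B-rh))}.
\]

\begin{prop}\label{P:besov}
Let $0<s<r$, $1\le p<\infty$ and $v\in L^p(B)$. If $\omega_r(v,t)_p=O(t^{s'})$ for some $s'>s$, then $v\in W^{s,p}(B)$. If $v\in W^{s,p}(B)$, then $\omega_r(v,t)_p=o(t^s)$ as $t\to0$.
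\end{prop}

This follows from the standard Besov embeddings $B^{s'}_{p,\infty}\subset W^{s,p}\subset B^s_{p,\infty}$; see \cite{DS,Tr}. One gets $o(t^s)$ because $C^\infty(\overline B)$ is dense in $W^{s,p}(B)$.

\subsection{Results from singularity theory}
We use the following known results.

\begin{prop}[{\cite{BM}, \cite[Corollary 5.7]{YC}}]\label{P:loj}
Near $\0$, one has $|f|\gtrsim\dist(\cdot,Z_f)^L$ for some $L$. For $0<\ell\le1$, the part of $Z_f$ near $\0$ is covered by $O(\ell^{k-n})$ balls of radius $\ell$.
\end{prop}

\begin{prop}[Hironaka \cite{Hi}; see also \cite{At}]\label{P:res}
Let $h\not\equiv0$ be real analytic near $\0$. There is a proper analytic map $\pi$ from a real analytic manifold onto a neighborhood of $\0$, which is an isomorphism over $\{h\ne0\}$, with the following property. Every point is the center of a chart in which $h\circ\pi$ and $\det D\pi$ are monomials times nonvanishing functions.
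\end{prop}

For a divisor $\Gamma$ with local equation $P$, the multiplier ideal $\mathcal J(c\Gamma)$ consists of the holomorphic germs $g$ with $|g|^2|P|^{-2c}$ locally integrable.

\begin{prop}\label{P:nadel}
\textup{(a) (Nadel; \cite[Theorem 9.4.8]{La})} If $\Gamma$ is an effective divisor on $\C\mathbb P^\nu$ and $c>0$ is rational, then $H^i(\C\mathbb P^\nu,\mathcal J(c\Gamma)(j))=0$ whenever $i>0$ and $j+\nu+1>c\deg\Gamma$.

\textup{(b) (See \cite{Sa}.)} If $P$ is a real polynomial and $|P|^{-2c}\in L^1_\loc(\C^\nu)$, then $|P|^{-c}\in L^1_\loc(\R^\nu)$.
\end{prop}

Recall that $A_j$ is the complex plane curve singularity $y^2+x^{j+1}$. One singularity \emph{deforms to} another if the second occurs in arbitrarily small perturbations of the first. This relation is transitive.

\begin{prop}\label{P:curves}
\textup{(a) (\cite[Statement 1 and the final remark]{GN})} If an isolated homogeneous plane curve singularity of degree $2d$ deforms to $A_j$, then $j\le3d(d-1)+1$.

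\textup{(b) (\cite{ACC}, \cite[\S1, no.~1]{Or})} There is a real projective plane sextic that has no smooth real points and whose only singularity is of type $A_{19}$.
\end{prop}

\section{Proof of the Main Theorem}

We begin with the volume $V_B$, and then compare it with the differences of $u$.

\begin{prop}\label{P:vol}
There are a rational $\sigma\in[1,k]$ and an integer $0\le\mu\le n-1$ such that, for every sufficiently small ball $B$ centered at $\0$,
\[
 V_B(t)\approx\Psi(t):=t^\sigma|\log t|^\mu\qquad\text{as }t\to0 .
\]
\end{prop}

\begin{proof}
Let $M=m!$ and
\[
 G=\sum_{1\le|\alpha|\le m}(\partial^\alpha f)^{2M/|\alpha|}f^{2M-2M/|\alpha|}.
\]
Then $G$ is analytic, and $\delta^{2M}\approx f^{2M}/G$ by Lemma \ref{L:delta}(a). Apply Proposition \ref{P:res} to $fG$. In a chart centered at $q\in\pi^{-1}(\0)$, both $f\circ\pi$ and $G\circ\pi$ are monomials times units. Therefore
\[
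 \delta\circ\pi\approx\prod|y_i|^{a_i},\qquad|\det D\pi|\approx\prod|y_i|^{c_i-1},
\]
with $a_i$ rational and $c_i$ positive integers. Since $\delta\circ\pi\to0$ at $q$, the $a_i$ are nonnegative and not all zero. Let $\sigma_q$ be the minimum of $c_i/a_i$ over the $i$ with $a_i>0$, and let $\mu_q+1$ be the number of indices attaining it. For every small cube $Q$ centered at $q$, the substitution $\tau_i=-a_i\log|y_i|$ (for $a_i>0$) gives
\[
 \int_{Q\cap\{\delta\circ\pi\le t\}}|\det D\pi|\,dy\approx t^{\sigma_q}|\log t|^{\mu_q}.
\]
Cover the compact set $\pi^{-1}(\0)$ by finitely many such open cubes. Let $\Psi$ be the largest, as $t\to0$, of the corresponding right sides. If $B$ is small, then $\pi^{-1}(B)$ lies in the union of the cubes and contains a smaller cube about each center. Hence $V_B\approx\Psi$.

Lemma \ref{L:delta}(c) gives $\sigma\ge1$. The set $Z_f\cap B$ contains a manifold of dimension $n-k$, and $\delta\le\dist(\cdot,Z_f)$. Thus $V_B(t)\gtrsim t^k$, and $\sigma\le k$.
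\end{proof}

The next lemma says that $u$ oscillates by a definite amount at the scale $\delta$.

\begin{lemma}\label{L:osc}
Let $r\ge1$ and $c=c_0/(r+1)$. There is $\gamma>0$ such that, for all $x\notin Z_f$ close enough to $\0$, the function $u_x(y)=u(x+\delta(x)y)$ satisfies
\[
 \int_{|h|<c}\int_{|y|<c}|\Delta_h^ru_x(y)|\,dy\,dh\ge\gamma,\qquad
 \bigl|\{|y|<c:|\nabla u_x(y)|\ge\gamma\}\bigr|\ge\gamma .
\]
\end{lemma}

\begin{proof}
Otherwise one of the two inequalities fails along sequences $x_i\to\0$ and $\gamma_i\to0$. Put $g_i(z)=f(x_i+\delta(x_i)z)/f(x_i)$. Since $\delta\approx\rho$, the Taylor coefficients of $g_i$ of orders $1$ to $m$ are bounded, and the largest of them is bounded away from zero. On compact subsets of $\C^n$ the Taylor remainder is
\[
 O\bigl(\delta(x_i)^{m+1}/|f(x_i)|\bigr)=O(\delta(x_i)),
\]
which tends to $0$. So a subsequence converges locally uniformly to a nonconstant polynomial $g$, and $|g-1|\le\frac12$ for $|z|\le c_0$.

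In the limit, either $\Delta_h^r\log g(y)=0$ for all small $y,h$, or $\nabla\log g=0$ near $0$. In both cases $\log g$ agrees near $0$ with a polynomial $P$. Then $g=e^P$ has no zeros in $\C^n$, which is impossible for a nonconstant polynomial.
\end{proof}

\begin{prop}\label{P:mod}
Let $B$ be a sufficiently small ball centered at $\0$. Then $|\{x\in B:|\nabla u|\ge1/t\}|\approx\Psi(t)$ as $t\to0$. If $1\le p<\infty$ and $rp>\sigma$, then also $\omega_r(u,t)_p^p\approx\Psi(t)$.
\end{prop}

\begin{proof}
\emph{Upper bounds.} The bound for the gradient follows from $|\nabla u|\lesssim1/\delta$. Now let $|h|\le t$. If $\delta(x)>2rt$, then $\delta\ge\delta(x)/2$ on the segment $[x,x+rh]$, because $\delta$ is $1$-Lipschitz. Lemma \ref{L:delta}(b) then gives $|\Delta_h^ru(x)|\lesssim(t/\delta(x))^r$. Since $V_B(\lambda t)\lesssim\lambda^\sigma\Psi(t)$ uniformly for $\lambda\ge1$, such points contribute to $\int|\Delta_h^ru|^p$ at most a constant times
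\[
 \sum_{j\ge0}2^{-jrp}\,V_B(2^{j+2}rt)\lesssim\Psi(t).
\]

Next take a maximal $t$-separated subset $\{x_i\}$ of $\{x\in B:\delta\le2rt\}$. The balls $B(x_i,t/2)$ are disjoint and lie in $\{x\in2B:\delta\le(2r+1)t\}$. So there are $O(t^{-n}\Psi(t))$ of them. Since $\Delta_h^r$ annihilates constants, Lemma \ref{L:bmo} on $B(x_i,(r+1)t)$ gives $\int_{B(x_i,t)}|\Delta_h^ru|^p\lesssim t^n$. Summing over $i$ completes the upper bound.

\emph{Lower bounds.} Let $B_0\subset\frac12B$ be a ball centered at $\0$ on which Lemma \ref{L:osc} applies. By Proposition \ref{P:vol} for $B_0$, there is a fixed $\lambda\in(0,1)$ such that
\[
 S=\{x\in B_0:\lambda t<\delta(x)\le t\}
\]
has measure $\gtrsim\Psi(t)$ for small $t$. For $x\in S$, Lemma \ref{L:osc} and H\"older's inequality give
\[
 \int_{|h|<t}\int_{B(x,t)}|\Delta_h^ru(y)|^p\,dy\,dh\gtrsim t^{2n},\qquad
 \bigl|\{y\in B(x,t):|\nabla u(y)|\ge\gamma/t\}\bigr|\gtrsim t^n .
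\]
Integrate over $x\in S$ and use Fubini's theorem. This gives $\omega_r(u,t)_p^p\gtrsim|S|$ and $|\{y\in B:|\nabla u|\ge\gamma/t\}|\gtrsim|S|$. As $\Psi(\gamma t)\approx\Psi(t)$, both lower bounds follow.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:loj}]
Propositions \ref{P:vol} and \ref{P:mod} give \eqref{E:main}. By Lemma \ref{L:bmo}, $u\in L^p(B)$. Choose an integer $r>\max(s,\sigma)$. If $sp<\sigma$, then $\omega_r(u,t)_p=O(t^{s'})$ for $s<s'<\sigma/p$. If $sp\ge\sigma$, then $\omega_r(u,t)_p\gtrsim t^s$. Proposition \ref{P:besov} now gives the equivalence in Theorem \ref{T:main}.

If $k=1$, then $\sigma=1$. Suppose that $k\ge2$ and $|f|\gtrsim\dist(\cdot,Z_f)^L$. By Lemma \ref{L:delta}(d), the set $\{x\in B:\delta\le t\}$ lies within distance $\ell=Ct^{2/L}$ of $Z_f$. By Proposition \ref{P:loj} it is covered by $O(\ell^{k-n})$ balls of radius $2\ell$. Applying Lemma \ref{L:delta}(c) in each ball, we get
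\[
 V_B(t)\lesssim\ell^{k-n}\,t\,\ell^{n-1}\approx t^{1+2(k-1)/L}.
\]
With \eqref{E:main}, this proves both estimates of Theorem \ref{T:loj}. It also shows that $\sigma>1$, since some $L$ always exists. The case of equality is Example \ref{X:model}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:inv}]
By \eqref{E:main}, $\delta^{-p}$ is integrable near $\0$ exactly when $p<\sigma$. So $\delta^m\lesssim|f|\lesssim\delta^2$ gives $\sigma/m\le\alpha_0\le\sigma/2$. Along a regular direction, $|f|\approx|x|^m$ and $|\nabla f|\lesssim|x|^{m-1}$. Hence $\beta_0\ge1-1/m$, and we add the two lower bounds.
\end{proof}

\section{Proof of the bounds by degree and multiplicity}

\subsection{Real polynomials}
We first estimate the planar constant.

\begin{lemma}\label{L:bd}
We have $d^2\le b_d\le\frac32d(d-1)+1$, and $b_3=10$.
\end{lemma}

\begin{proof}
With $w=y-x^d$, the polynomial $(y-x^d)^2+y^{2d}$ is comparable to $w^2+x^{2d^2}$ near the origin. By the Morse lemma with a parameter, it equals $Y^2+X^{2d^2}$ in suitable real analytic coordinates. Thus $b_d\ge d^2$.

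Let $g$ have degree at most $2d$ and be divisible by $y^2+x^{2b}$ in local coordinates at the origin. Remove repeated factors, multiply by generic lines, and choose a generic line at infinity. We may then assume that $g$ is reduced of degree $2d$ and has a reduced leading form. The family $\tau^{2d}g(\cdot/\tau)$ deforms this form to the germ $g=(y^2+x^{2b})h$. The family $(y^2+x^{2b})(h+\tau)$ deforms that germ to $A_{2b-1}$. So $2b-1\le3d(d-1)+1$ by Proposition \ref{P:curves}(a).

The singular point of the sextic in Proposition \ref{P:curves}(b) is unique, hence real. It is an isolated real point, so its real form is $y^2+x^{20}$. Thus $b_3=10$.
\end{proof}

The sublevel sets $\{|P|\le\ve\}$ of a polynomial of degree $D$ have local measure $O(\ve^{1/D})$. The next lemma doubles this exponent unless $P$ has a linear factor of high multiplicity. Its first case is a standard use of Nadel vanishing; compare \cite{dFEM2}.

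\begin{lemma}\label{L:sub}
Let $N\geq1$ be an integer, and let $P\ne0$ be a real polynomial on $\R^\nu$ with $\deg P<2N$. Suppose that $P$ is not divisible by the $(N+1)$-th power of a real linear form. Then, in a neighborhood of the origin, $|\{|P|\le\ve\}|\lesssim\ve^{1/N}$.
\end{lemma}

\begin{proof}
Suppose first that every irreducible complex factor of $P$ has multiplicity less than $N$. Choose a rational $c>1/N$ with $c(N-1)<1$ and $c\deg P<2$. Let $\Gamma\subset\C\mathbb P^\nu$ be the divisor of the homogenization of $P$, and let $W$ be the subscheme defined by $\mathcal J=\mathcal J(c\Gamma)$. The coefficients of $c\Gamma$ are less than $1$, so $\dim W\le\nu-2$. For $1-\nu\le j\le-1$, all the cohomology of $\mathcal O(j)$ vanishes, and so does that of $\mathcal J(j)$, by Proposition \ref{P:nadel}(a). Hence the Hilbert polynomial $\chi(\mathcal O_W(j))$ has $\nu-1$ roots. It is therefore zero, and $W$ is empty. By Proposition \ref{P:nadel}(b), $|P|^{-c}\in L^1_\loc(\R^\nu)$, and Chebyshev's inequality gives the claim.

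Otherwise some factor $\lambda$ has multiplicity $M\ge N$. Since $\deg P<2N$, it has degree one and is the only such factor, so we may take it real. Write $P=\lambda^MG$, where $\lambda\nmid G$ and $\deg G<N$. By hypothesis, either $\lambda(0)\ne0$ or $M=N$. The claim is thus clear if $G(0)\ne0$, and we assume $G(0)=0$.

A monic polynomial of degree $j$ in one variable has modulus at most $\ve$ on a set of length at most $2j\ve^{1/j}$. If $\lambda(0)\ne0$, we apply this to a Weierstrass polynomial of $G$, whose degree is less than $N$. If $\lambda(0)=0$, then $\nu\ge2$. Choose linear coordinates such that $\lambda=x_1$ and $G$ does not vanish identically on the $x_2$-axis. Then $G$ is a unit times a monic polynomial in $x_2$ of degree $j<N$, and
\[
 |\{|P|\le\ve\}|\lesssim\int_\R\min\bigl\{1,(\ve|x_1|^{-N})^{1/j}\bigr\}\,dx_1\lesssim\ve^{1/N}.\qedhere
\]
\end{proof}

We apply the lemma to the discriminant of $f$. If the discriminant has a linear factor of high multiplicity, plane sections will show that the excess multiplicity can be discarded.

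\begin{proof}[Proof of Theorem \ref{T:deg}]
Put $N=2b_d$. By \eqref{E:main}, it suffices to show that $V_B(t)\lesssim t^{1+2/N}$. Since $\delta$ and $k$ depend only on the zeros, we may assume that $f$ has no repeated factors. Let $D\le2d$ be its degree. Choose $\Theta$ so that the leading form of $f$ does not vanish on it. Fix $\theta\in\Theta$ and use the coordinates of \eqref{E:W}. After multiplication by a constant, $f$ is monic of degree $D$ in $x_n$. Its discriminant $R(x')$ is a nonzero real polynomial, and by Lemma \ref{L:bd}
\[
 \deg R\le D(D-1)<4d^2\le2N .
\]
A simple real root would produce a hypersurface in $Z_f$, by the implicit function theorem. Since $k\ge2$, we conclude:
\begin{equation}\label{E:nonreal}
 \text{if $x'$ is real and small and $R(x')\ne0$, then none of $\xi_1(x'),\dots,\xi_m(x')$ is real.}
\end{equation}
Put $\sep(x')=\min_{i<j\le m}|\xi_i(x')-\xi_j(x')|$. For $x'$ as in \eqref{E:nonreal}, comparing a root with its conjugate gives $\sep(x')\le2\delta_\theta(x)$. Hence, near $\0$,
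\[
 |\{x:\delta_\theta(x)\le t\}|\le2mt\,|\{x':\sep(x')\le2t\}| .
\]
By Lemma \ref{L:delta}(a), it is now enough to find a polynomial $P$ that satisfies the hypotheses of Lemma \ref{L:sub} and
\begin{equation}\label{E:goal}
 |P|\lesssim\sep^2\quad\text{near the origin.}
\end{equation}

All $D$ roots of $f(x',\cdot)$ are locally bounded, so $|R|\lesssim\sep^2$. If $R$ satisfies the hypotheses, take $P=R$. Otherwise, after a rotation of $x'$, we have $R=x_1^MG$ with $M>N$ and $x_1\nmid G$. As $\deg G<N$, the polynomial $P=x_1^NG$ satisfies the hypotheses. We prove \eqref{E:goal} for it in two steps.

\emph{Step 1: plane sections.} Fix a small $a\in\R^{n-2}$ with $G(0,a)\ne0$. (If $n=2$, there is no parameter $a$.) We claim that
\begin{equation}\label{E:line}
 \sep(\tau,a)^2\ge c_a|\tau|^N\quad\text{for small real $\tau$, with $c_a>0$.}
\end{equation}
The roots $\xi_j(\tau,a)$ are distinct convergent Puiseux series in $\tau$. The orders of the series $(\xi_i-\xi_j)^2$, $i<j\le m$, are nonnegative, and their sum is at most $M<2N$. If \eqref{E:line} fails, then exactly one of them, say $(\xi_1-\xi_2)^2$, has order greater than $N$. By uniqueness, the pair $\{\xi_1,\xi_2\}$ is preserved by monodromy and by complex conjugation of the coefficients. Hence
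\[
 \phi=\tfrac12(\xi_1+\xi_2),\qquad\psi=-\tfrac14(\xi_1-\xi_2)^2
\]
are real analytic in $\tau$. By \eqref{E:nonreal}, $\psi(\tau)>0$ for small $\tau\ne0$. So the order of $\psi$ is an even number $2b>N$.

The polynomial $g(\tau,y)=f(\tau,a,y)$ has degree at most $2d$. Its real zero $(0,\phi(0))$ is isolated, by \eqref{E:nonreal} and because $g(0,\cdot)\not\equiv0$. Near this zero, $g$ is divisible by
\[
 (y-\phi)^2+\psi=Y^2+X^{2b},\qquad Y=y-\phi(\tau),\quad X=\tau\bigl(\psi(\tau)/\tau^{2b}\bigr)^{1/(2b)} .
\]
Thus $b\le b_d=N/2$, a contradiction. This proves \eqref{E:line}.

\emph{Step 2: uniformity.} Let $E_\nu(x')$ be the $\nu$-th elementary symmetric function of the numbers $R/(\xi_i-\xi_j)^2$, $i<j\le m$. On a complex neighborhood of the origin, $E_\nu$ is holomorphic and bounded off $\{R=0\}$, so it extends holomorphically. By \eqref{E:line}, $E_\nu(\tau,a)=O(|\tau|^{\nu(M-N)})$ for each $a$ in a nonempty open subset of $\R^{n-2}$. By the identity theorem, $E_\nu$ is divisible by $x_1^{\nu(M-N)}$. The numbers
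\[
 \frac{P}{(\xi_i-\xi_j)^2}=x_1^{N-M}\frac{R}{(\xi_i-\xi_j)^2}
\]
are therefore the roots of a monic polynomial with bounded coefficients. So they are bounded, which is \eqref{E:goal}.

For equality, take a plane polynomial $g$ that realizes $b_d$ at the origin, and regard it as a polynomial on $\R^n$. It has $k=2$, and its complex zero set contains that of its factor $y^2+x^{2b_d}$. By \eqref{E:main} and Example \ref{X:model}, $\sigma(g)\le1+1/b_d$. The remaining assertions are in Lemma \ref{L:bd}.
\end{proof}

\subsection{Maps}
We need to know that a set of large measure carries a large Vandermonde determinant. Estimates of this kind are studied in general in \cite{Gr}; the following version has a short proof. For integers $\kappa\ge1$ and $T\ge0$, let $\alpha$ run over the multi-indices in $\kappa$ variables with $|\alpha|\le T$, and put
\[
 Q=\#\{\alpha\}=\binom{T+\kappa}{\kappa},\qquad S=\sum_\alpha\alpha_1=\binom{T+\kappa}{\kappa+1}.
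\]

\begin{lemma}\label{L:vdm}
Let $\lambda>1$, and let $E\subset[-1,1]^\kappa$ be compact with $|E|>0$. There are $w^{(1)},\dots,w^{(Q)}\in E$ with
\[
 \bigl|\det\bigl((w^{(\nu)})^\alpha\bigr)_{\nu,\alpha}\bigr|\ge c(\kappa,T,\lambda)\,|E|^{\lambda S}.
\]
\end{lemma}

\begin{proof}
A set $A\subset\R$ of finite positive measure contains points $a_0,\dots,a_T$ at mutual distances at least $|A|/(2T+2)$. This settles $\kappa=1$, and we proceed by induction.

Write $w=(w_1,w')$, and let $E_a$ be the slice of $E$ at $w_1=a$. Since $L^{\lambda,\infty}[-1,1]\subset L^1[-1,1]$, there is $\tau>0$ such that $A=\{a:|E_a|\ge\tau\}$ satisfies $|A|\tau^\lambda\gtrsim|E|^\lambda$. Choose $a_0,\dots,a_T\in A$ as above. In $E_{a_j}$ choose the points given by the induction hypothesis for degree $T-j$. Replace each monomial $w_1^jw'^\gamma$ by $w'^\gamma\prod_{i<j}(w_1-a_i)$. This does not change the determinant, and it makes the matrix block triangular. The $j$-th diagonal block is $\prod_{i<j}(a_j-a_i)$ times the Vandermonde matrix of the points in $E_{a_j}$. So the modulus of the determinant is at least a constant times
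\[
 |A|^{\sum\alpha_1}\,\tau^{\lambda\sum\alpha_2}=(|A|\tau^\lambda)^S\gtrsim|E|^{\lambda S}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:map}]
(a) Put $f=|F|^2$, $e=e_q(F)$ and $\kappa=q-1$. Note that $\codim_\0Z_f\ge2$. An ideal $I$ has colength at most $e$ exactly when $I+\mathfrak m^{e+1}$ does, where $\mathfrak m$ is the maximal ideal. This is a rank condition, so it is Zariski open in the generators. After generic rotations of $\R^n$ and $\R^l$, we may therefore assume that any $q$ components and any $n-q$ coordinates generate an ideal of colength $e$. We may also assume that every axis is regular for every $f_j$.

Suppose that $f(x)\neq0$ and $|\nabla f(x)|\ge f(x)/t$, with $t$ small. By Lemma \ref{L:delta}(b) and (d), $|F(x)|\lesssim t$. Since $\nabla f=2\sum f_j\nabla f_j$, there are $i,j$ with $|\partial_if_j(x)|\ge|f_j(x)|/(2nt)>0$. Take the logarithmic derivative of \eqref{E:W} for $f_j$. It shows that $f_j$ has a zero $z\in\C^n$ that differs from $x$ only in the $i$-th coordinate, with $|z-x|\lesssim t$. Then $|F(z)|\le Ct$. By symmetry it suffices to treat the points $x$ with $i=j=1$.

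Write $x=(x_1,w,v)\in\R\times\R^\kappa\times\R^{n-q}$. For fixed $v$, let $E$ be the compact set of real $w$ for which some $z=(z_1,w,v)$ in a small closed complex ball satisfies
\begin{equation}\label{E:E}
 f_1(z)=0,\qquad|F(z)|\le Ct .
\end{equation}
For each $(w,v)$, the coordinate $x_1$ lies within $O(t)$ of one of boundedly many roots. By \eqref{E:main}, it is thus enough to prove, for each $0<a<\kappa e^{-1/\kappa}$, that
\begin{equation}\label{E:Ebound}
 |E|\lesssim t^a\quad\text{uniformly in }v .
\end{equation}
The ball may depend on $a$, since $\sigma$ is the same for all small balls.

Fix $T$. Let $\mathcal P$ be the space of complex polynomials in $w$ of degree at most $T$, with the monomials as an orthonormal basis. The components of $\Phi=(f_1,\dots,f_q,v)$ generate an ideal of colength $e$. By the preparation theorem for finite maps, there are germs $h_1,\dots,h_e$ such that every $P\in\mathcal P$ can be written
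\[
 P(w)=\sum_{i=1}^eh_i(z)\,G_{P,i}(\Phi(z))
\]
with $G_{P,i}$ holomorphic. Choosing these representations on the monomials, we make $G_{P,i}$ linear in $P$ and the identity valid on a fixed ball.

For $1\le j\le T$, let $K_j$ consist of the $P\in\mathcal P$ for which all the functions $\zeta\mapsto G_{P,i}(0,\zeta,v)$ vanish to order at least $j$ at $0\in\C^\kappa$. Then $K_1\supset\dots\supset K_T$ and $\dim K_j\ge Q-e\binom{j+\kappa-1}{\kappa}$. By \eqref{E:E} and Cauchy's estimates, $|P|\lesssim t^j\|P\|$ on $E$ for $P\in K_j$, uniformly in $v$. Pass to an orthonormal basis of $\mathcal P$ adapted to the subspaces $K_j$. This does not change the modulus of a Vandermonde determinant. So for any $Q$ points of $E$,
\[
 \bigl|\det\bigl((w^{(\nu)})^\alpha\bigr)\bigr|\lesssim t^{A},\qquad A=\sum_{j=1}^T\max\Bigl\{0,\,Q-e\binom{j+\kappa-1}{\kappa}\Bigr\}.
\]
Lemma \ref{L:vdm} gives $|E|\lesssim t^{A/(\lambda S)}$. As $T\to\infty$, we have $S\sim T^{\kappa+1}/(\kappa+1)!$ and
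\[
 A\sim\frac{T^{\kappa+1}}{\kappa!}\int_0^{e^{-1/\kappa}}(1-e\tau^\kappa)\,d\tau=\kappa e^{-1/\kappa}\frac{T^{\kappa+1}}{(\kappa+1)!}.
\]
Taking $T$ large and $\lambda$ close to $1$ proves \eqref{E:Ebound}. For polynomials, B\'ezout's theorem gives $e\le d^q$, and the second bound follows.

(b) Write $F=h\widetilde F$, where the real polynomial $h$ is the greatest common divisor of the components. The complex zero set of $\sum f_j^2$ is the union of those of $h$ and $\sum\widetilde f_j^{\,2}$. By \eqref{E:main}, $\sigma(F)=\min\{\sigma(h),\sigma(\widetilde F)\}$, where a factor that does not vanish at $\0$ is omitted. Part (a) with $q=2$ gives $\sigma(\widetilde F)\ge1+d^{-2}$. Theorem \ref{T:deg} gives the same bound for $h$, because
\[
 b_{\lceil d/2\rceil}\le\tfrac38(d^2-1)+1\le d^2 .
\]
The cases of equality are in the two examples below.
\end{proof}

\begin{exmp}\label{X:model}
Let $k\ge2$, let $b\ge1$ be an integer, and suppose that in some real analytic coordinates
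\[
 |f|\approx y_1^2+(y_2^2+\dots+y_k^2)^b .
\]
Then $m=2$, so $\delta^2\approx|f|$ by Lemma \ref{L:delta}(d). Hence $V_B(t)\approx t^{1+(k-1)/b}$ and
\[
 \sigma(f)=1+\frac{k-1}{b}.
\]
This gives equality in Theorem \ref{T:loj} with $L=2b$. The map $F=(x_1,x_2^b,\dots,x_q^b)$, for which $e_q(F)=b^{q-1}$, gives equality in the first bound of Theorem \ref{T:map}(a). With $b=1$ it also gives equality in the bounds for degree $d=1$.
\end{exmp}

\begin{exmp}
Let $2\le q\le n$ and $d=a^{q-1}$, where $a\ge2$ is an integer. Put
\[
 g_0=x_q,\qquad g_j=g_{j-1}-x_j^{a^j}\quad(1\le j\le q-1),\qquad F=\bigl(g_0^{a^{q-1}},g_1^{a^{q-2}},\dots,g_{q-1}\bigr).
\]
Every component has degree $d$, and the common complex zero set is $\{x_1=\dots=x_q=0\}$. Use $g_{q-1}$ as a coordinate in place of $x_q$, and let $r=\max_{j<q}|x_j|$. On $\{g_{q-1}=0\}$ we have $g_{j-1}=x_j^{a^j}+o(r^{a^j})$ for $j<q$. So the $j$-th component of $F$ there is $x_j^{a^q}+o(r^{a^q})$. Since $F$ is Lipschitz and $g_{q-1}$ is one of its components, $|F|\approx|g_{q-1}|+r^{a^q}$ near $\0$. By Example \ref{X:model},
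\[
 \sigma(F)=1+(q-1)a^{-q}=1+(q-1)d^{-q/(q-1)} .
\]
For $q=2$ the map is $(x_2^d,\,x_2-x_1^d)$, and $\sigma(F)=1+d^{-2}$.
\end{exmp}

\end{document}
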